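\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title{Nonlinear Singular Value Decomposition under Unknown Noise\\ and the Limit Set by the Memory of the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonlinear Singular Value Decomposition (SVD) reads the equation of a map from a null vector of an augmented embedding matrix. It is biased by measurement noise and breaks down when the noise is strong. We give a modification that recovers a polynomial recurrence of any order from $N$ samples of one bounded orbit, with error of order $N^{-1/2}$. The noise may be any centered stationary sequence with finite memory and exponentially bounded tails. Its level and joint distribution are unknown, and the orbit need not be ergodic. We also find how much memory can be tolerated. For one-dimensional maps of degree $d$ and noise of memory $k$, the minimax record length is $\exp\Theta(kd^k)$. A strong mixing rate $\exp(-\beta^k)$ guarantees consistent recovery if and only if $\beta>d$. In contrast, an additional Gaussian component with any decaying covariance can be removed. Flows and chaotic masking are also discussed.
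\end{abstract}

\maketitle

\textbf{When a time series obeys a polynomial law, the columns of its augmented embedding matrix are linearly dependent. Noise destroys this dependence, and the usual corrections need a model of the noise. We show that no model is needed if the noise forgets its past. A deterministic signal is a function of its own remote past, so delayed samples can be used to test a proposed relation. The tests single out a family of distorted versions of the true equation, and the way they differ from one another reveals the distortion. The computation consists of one SVD and one small least squares problem. Its cost in data grows doubly exponentially with the memory of the noise. The fully chaotic Logistic map shows that no method can avoid this cost.}

\section{Introduction}

Vaidya, Anand and Nagaraj~\cite{VAN} appended nonlinear columns to the embedding matrix of a time series and recovered the generating equation from a zero singular value. The method is exact for clean data. For noisy Logistic and Henon data they report a breakdown near a peak signal to noise ratio of 30 dB. Libraries of nonlinear columns have since become a standard tool for finding equations~\cite{SINDy}, and their identifiability from clean data has been studied in detail~\cite{Boulle}. With noisy data, least squares fits have a bias that longer records do not remove~\cite{McSharry,Pisarenko}.

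The bias can be avoided when the form of the noise is known. McGoff et al.\ proved consistency of maximum likelihood for classes of chaotic systems with a parametric observation model~\cite{McGoff}. Adjusted least squares corrects the moment matrix for Gaussian errors whose covariance is known up to scale~\cite{Usevich}. Gonz\'alez-Sanz et al.\ obtained the rate $N^{-1/2}$ for the kernel of a corrected matrix, assuming independent Gaussian errors of known covariance~\cite{GMSS}. These corrections are tied to the assumed distribution.

Instrumental variables ask less of the noise, and delayed samples are classical instruments for linear systems~\cite{Soderstrom}. Hausman et al.\ treated polynomial regression with a second measurement or an instrumental equation for the regressor, and found the coefficients and error moments by a recursion~\cite{Hausman}. Instruments have also been used for nonlinear continuous time models~\cite{Kuang,WAIVES}. But instruments alone do not undo the shift that noise produces in the mean of a nonlinear column. In Ref.~\cite{WAIVES} that shift is removed by assuming white Gaussian measurement noise.

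The closest result for a wholly unknown noise law is due to Gassiat, Le Corff and Leh\'ericy~\cite{GLL}. They showed that the law of a light-tailed signal is identified up to translation if the noise splits into two independent blocks, while the corresponding signal blocks are suitably dependent. We rely on the same contrast between signal and noise. Their estimator targets a density from independent samples and converges at a logarithmic rate. Their theorem also needs exact independence of the noise blocks.

This paper obtains the parametric rate for the equation itself, from one orbit and by an explicit computation, with no model for the noise. It also gives lower bounds that match the dependence of the method on the memory of the noise. To our knowledge both results are new.

Section II fixes the model. Section III derives the relations obeyed by noisy data, Section IV gives the method, and Section V works out the quadratic case. The error bound is proved in Section VI (Theorem 1). Sections VII and VIII treat colored Gaussian noise and flows (Theorems 2 and 3). Section IX proves the lower bounds (Theorems 4 and 5). Section X concerns cryptanalysis and Section XI concludes.

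\section{Nonlinear SVD and the Noise Model}

Fix $m\ge1$ and $d\ge2$. Let $f$ be an unknown real polynomial of degree at most $d$, and let
\begin{equation}
x_{n+m}=f(x_n,\ldots,x_{n+m-1}),\qquad y_n=x_n+s_n .
\end{equation}
Only $y$ is observed. The orbit is nonrandom; a random orbit independent of the noise is covered by conditioning. Write $X_n=(x_n,\ldots,x_{n+m})$, and define $Y_n$ and $S_n$ in the same way. With $\xi=(\xi_0,\ldots,\xi_m)$, the law to be found is
\[
P(X_n)=0,\qquad P(\xi)=\xi_m-f(\xi_0,\ldots,\xi_{m-1}).
\]
For a lag $k\ge1$ we also use the delayed vector
\[
Z_n=(y_{n-k-m+1},\ldots,y_{n-k})=z_n+S'_n,
\]
where $z_n$ is the signal part and $S'_n$ the noise part. The \emph{record} consists of the $N+k+2m-1$ consecutive samples spanned by $Z_n$ and $Y_n$ for $1\le n\le N$.

Let $\V$ be the space of polynomials of degree at most $d$ in $\xi_0,\ldots,\xi_{m-1}$, and let $\phi$ be the column vector of its monomials. Let $\U$ be the space of polynomials of degree at most $2d$ in all of $\xi$. We identify a polynomial with its coefficient vector. Thus $\|\cdot\|$ is the Euclidean norm of the coefficients (or the induced operator norm), and $\|\cdot\|_1$ is the sum of their moduli. For constants $B,\sigma\ge1$ and $0<\kappa\le1$ we assume the following.
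\begin{itemize}
\item[(H1)] $\|f\|_1\le B$, and $|x_n|\le B$ throughout the record.
\item[(H2)] The smallest eigenvalue of $G=N^{-1}\sum_{n=1}^N\phi(X_n)\phi(X_n)^T$ is at least $\kappa$.
\item[(H3)] The noise is strictly stationary, $\E s_0=0$, and $(\E|s_0|^q)^{1/q}\le\sigma q$ for all $q\ge1$.
\end{itemize}
The matrix $G$ is invertible exactly when the clean matrix with rows $(\phi(X_n)^T,x_{n+m})$ has a one-dimensional kernel. So (H2) asks only what nonlinear SVD needs without noise. For $m=1$ it holds for some $\kappa$ and all large $N$ if the empirical distribution of the orbit tends to a measure with more than $d$ points in its support. Condition (H3) admits centered Gaussian, uniform, Laplace and bounded discrete noise of any amplitude.

The memory of the noise is measured by the strong mixing coefficient
\[
\alpha(k)=\sup|\Prob(E\cap E')-\Prob(E)\Prob(E')|,
\]
where $E$ is determined by $(s_j)_{j\le0}$ and $E'$ by $(s_j)_{j\ge k}$. We say that the noise has \emph{memory $k$} if $\alpha(k)=0$. Independent noise has memory 1. We use Davydov's inequality (Corollary A.2 of Ref.~\cite{Hall}): if $U$ and $U'$ depend on stretches of noise at distance at least $k$, then
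\begin{equation}\label{dav}
|\mathrm{Cov}(U,U')|\le8\,\alpha(k)^{1/2}(\E U^4)^{1/4}(\E U'^4)^{1/4}.
\end{equation}

\section{Relations Obeyed by Noisy Data}

Let $M(t)=\E e^{t\cdot S_n}$ and $K=\log M$, regarded as power series in $t=(t_0,\ldots,t_m)$. The series $K$ starts in degree two. Write $\partial$ for the gradient in $\xi$. A power series in $\partial$ acts on a polynomial $p$ through finitely many terms, and Taylor's formula gives
\begin{equation}\label{taylor}
\E\,p(Y_n)=[M(\partial)p](X_n).
\end{equation}
Inverting $M(\partial)$ is the familiar way to correct a polynomial for known noise~\cite{Stefanski}. Since $M$ is unknown here, we consider the whole family
\begin{equation}\label{Qt}
Q_t=e^{K(t)-K(t+\partial)}P=\sum_aQ_at^a ,
\end{equation}
where $a$ is a multi-index. The operator in Eq.~(\ref{Qt}) is the identity plus terms containing at least one derivative. Hence $Q_0-\xi_m\in\V$, and $Q_a\in\V$ for $a\ne0$.

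The coefficient of $t^a$ in $e^{t\cdot\xi}Q_t$ is
\[
w_a=\sum_{b\le a}\frac{\xi^{a-b}}{(a-b)!}\,Q_b ,
\]
which lies in $\U$ when $|a|<d$. By the shift rule for derivatives,
\begin{equation}\label{shift}
M(\partial)\big(e^{t\cdot\xi}Q_t\big)=e^{t\cdot\xi}M(t+\partial)Q_t=e^{t\cdot\xi}M(t)P .
\end{equation}
The right side vanishes at $X_n$. Therefore
\begin{equation}\label{null}
\E\,w_a(Y_n)=0\qquad\text{for every $a$ and every $n$.}
\end{equation}
These relations will determine the $Q_a$ from the data.

It remains to pass from the $Q_a$ to $P$. For a series $L(t)$ put
\[
\mathcal D_L=t\cdot[\nabla L(t+\partial)-\nabla L(t)],\qquad
\Res(L;Q)=\big[\,t\cdot\nabla_tQ_t+\mathcal D_LQ_t\,\big]_{<d},
\]
where $[\,\cdot\,]_{<d}$ keeps the terms of degree less than $d$ in $t$. This residual is affine in $L$ and linear in $Q=(Q_a)_{|a|<d}$. Since the $Q_a$ have degree at most $d$, it involves only the terms of $L$ of degree at most $2d-1$. Let $\mathcal L$ be the space of polynomials in $t$ whose terms have degrees $2,\ldots,2d-1$, and let $K_*\in\mathcal L$ be the truncation of $K$. Differentiating Eq.~(\ref{Qt}) gives
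\begin{equation}\label{lin}
\Res(K_*;Q)=0 .
\end{equation}
This linear system for the noise cumulants may have many solutions. The following lemma shows that they all lead to the same equation, and do so stably.

\begin{lemma}\label{rigid}
Let $L\in\mathcal L$, and suppose that $\|L\|,\|K_*\|\le R$. Then
\[
\|e^{L(\partial)}Q_0-P\|\le C(m,d,R)\,\|\Res(L;Q)\| .
\]
\end{lemma}

\begin{pf}
Put $W=L-K_*$ and $\delta=\|\Res(L;Q)\|$. By Eq.~(\ref{lin}), $\Res(L;Q)=[\mathcal D_WQ_t]_{<d}$. Apply $e^{K(t+\partial)-K(t)}$ and truncate again. This operator commutes with $\mathcal D_W$, and the part of it that acts here depends only on $K_*$. We get $[\mathcal D_WP]_{<d}=O(\delta)$. The coefficient of $t^a$ then gives
\[
\frac1{a!}\big[W^{(a)}(\partial)-W^{(a)}(0)\big]P=O(\delta),\qquad1\le|a|\le d-1,
\]
where $W^{(a)}$ is the derivative of $W$ of order $a$.

Let $W_j$ be the homogeneous part of $W$ of degree $j$. Expanding $W_j(h+\tau h)=(1+\tau)^jW_j(h)$ in $\tau$ shows that
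\[
\sum_{|a|=i}\frac{h^a}{a!}W_j^{(a)}(h)=\binom ji W_j(h).
\]
Apply $\partial^a$ to the preceding estimate and sum over $|a|=i$. The subtracted constants remove the term $j=i$, and $W_j(\partial)P=0$ for $j>d$. Hence
\[
\sum_{j=i+1}^d\binom ji W_j(\partial)P=O(\delta),\qquad i=1,\ldots,d-1 .
\]
This system is triangular. Solving it from $i=d-1$ downwards gives $W_j(\partial)P=O(\delta)$ for $2\le j\le d$, so $W(\partial)P=O(\delta)$. Finally,
\[
e^{L(\partial)}Q_0-P=(e^{W(\partial)}-1)P=\sum_{l=1}^d\frac{W(\partial)^{l-1}}{l!}\,W(\partial)P=O(\delta).
\]
\end{pf}

\section{Method of Lagged Nonlinear SVD}

Put $D=d^{k+m}$, and let $\psi$ be the column vector of all monomials of degree at most $D$ in $m$ variables, including the constant. The inputs of the method are the record and the integers $m,d,k$. It does not use $B$, $\sigma$ or $\kappa$.

\emph{Step 1.} Let $F$ be the augmented embedding matrix whose $n$th row lists the monomials of $\U$ at $Y_n$. Let $\Psi$ have rows $\psi(Z_n)^T$. Form $\hat H=\Psi^TF/N$, so that
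\[
\hat Hp=\frac1N\sum_{n=1}^N\psi(Z_n)\,p(Y_n),\qquad p\in\U .
\]
Let $\hat H_0$ consist of the columns belonging to $\V$. Compute its pseudo-inverse $\hat H_0^+$ by SVD, and put $\Lambda=\hat H_0^+\hat H$, a linear map from $\U$ to $\V$.

\emph{Step 2.} In order of increasing $|a|$, compute
\begin{equation}\label{rec}
\hat Q_0=\xi_m-\Lambda\xi_m,\qquad
\hat Q_a=-\Lambda\sum_{b\le a,\ b\ne a}\frac{\xi^{a-b}}{(a-b)!}\,\hat Q_b\quad(0<|a|<d).
\end{equation}

\emph{Step 3.} Minimize $\|\Res(L;\hat Q)\|$ over those $L\in\mathcal L$ whose coefficients have modulus at most
\[
\hat R=(4d)^{2d}\Big(2+\frac1N\sum_{n=1}^N\|Y_n\|^{2d}\Big).
\]
This is linear least squares on a box. Let $\hat L$ be the minimizer of smallest norm.

\emph{Step 4.} Return $\hat f=\xi_m-e^{\hat L(\partial)}\hat Q_0$.

\section{Example: Quadratic Maps}

For the Logistic map, $P=\xi_1-\lambda\xi_0+\lambda\xi_0^2$. With $v=\E s_0^2$, Eq.~(\ref{Qt}) gives
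\begin{eqnarray*}
Q_0&=&P-\lambda v,\\
Q_{(1,0)}&=&\lambda v(1-2\xi_0)-\E s_0s_1-\lambda\,\E s_0^3 .
\end{eqnarray*}
Ordinary instrumental variables stop at $Q_0$, whose constant term is wrong by $\lambda v$. The missing quantity can be read from the slope of $Q_{(1,0)}$.

The same happens for every quadratic recurrence, including the Henon map. If $1_i$ is the $i$th unit multi-index, then $Q_{1_i}=-K^{(1_i)}(\partial)Q_0$. By Euler's identity $\sum_i\partial_iQ_{1_i}=-2K_2(\partial)Q_0$, where $K_2$ is the quadratic part of $K$. Since $P=Q_0+K_2(\partial)Q_0$,
\[
P=Q_0-\frac12\sum_{i=0}^m\partial_iQ_{1_i}.
\]
For $d=2$ this formula can replace Steps 3 and 4.

\section{Recovering the Nonlinearity: Error Bound}

In this section $C$ denotes constants depending only on $m,d,B,\sigma$. We compare $\hat H$ with the nonrandom matrix $H$ defined by
\[
Hp=\frac1N\sum_{n=1}^N\E[\psi(Z_n)]\;\E[p(Y_n)],
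\]
and put $\Delta=\|\hat H-H\|$. By Eq.~(\ref{null}), $Hw_a=0$ for $|a|<d$. The rank condition on the instruments, which usually has to be assumed, follows here from determinism.

\begin{lemma}\label{bounds}
For every sufficiently large $C_0=C_0(m,d,B,\sigma)$, the number $\Gamma=(C_0D)^D$ satisfies
\begin{itemize}
\item[(i)] $\|H\|\le\Gamma$;
\item[(ii)] $\|Hp\|\ge\kappa\|p\|/\Gamma$ for all $p\in\V$;
\item[(iii)] $(\E\Delta^2)^{1/2}\le\Gamma\,\big(N^{-1/2}+\alpha(k)^{1/4}\big)$.
\end{itemize}
\end{lemma}

\begin{pf}
(i) By H\"older's inequality, a monomial of degree $j$ in the observations has $L^4$ norm at most $(B+4\sigma j)^j$. For $j\le D+2d$ this is at most $(CD)^D$. The matrix has at most $C(D+1)^m$ entries, and (i) follows.

(ii) The state $(x_n,\ldots,x_{n+m-1})$ is obtained from $z_n$ by $k+m-1$ steps of the recurrence. After $l$ steps each coordinate is a polynomial of degree at most $d^l$. Its norm $\|\cdot\|_1$ is at most $B^{(d^l-1)/(d-1)}$, by induction and submultiplicativity. Hence $\phi(X_n)=\chi(z_n)$ for a vector $\chi$ of polynomials, independent of $n$, with $\deg\chi_i\le D$ and $\|\chi_i\|_1\le B^D$.

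Let $M'(u)=\E e^{u\cdot S'_n}$ and $r=1/(3em\sigma)$. For complex $u$ with all $|u_i|\le r$,
\[
|M'(u)-1|\le\sum_{j\ge1}\frac{(rm\sigma j)^j}{j!}\le\sum_{j\ge1}3^{-j}=\frac12 .
\]
By Cauchy's estimate, the coefficient of $u^b$ in $1/M'$ has modulus at most $2r^{-|b|}$. Also $\|\partial^b\chi_i\|_1\le D^{|b|}B^D$. Therefore
\[
\|M'(\partial)^{-1}\chi_i\|_1\le2(D+1)^m(DB/r)^D\le(CD)^D .
\]
Let $\Xi$ be the matrix whose rows are the coefficient vectors of the polynomials $M'(\partial)^{-1}\chi_i$. As in Eq.~(\ref{taylor}), $\Xi\,\E\psi(Z_n)=\chi(z_n)=\phi(X_n)$. Thus
\begin{equation}\label{gram}
\Xi Hp=G\,M(\partial)p,\qquad p\in\V .
\end{equation}
The operator $M(\partial)$ maps $\V$ onto itself, and its inverse there has norm at most $C$. Since $\|\Xi\|\le(CD)^D$, assertion (ii) follows from (H2).

(iii) An entry of $\hat H$ is the average of $U_n=\psi_i(Z_n)p(Y_n)$ for a monomial $p$. The noise in $Z_n$ is at distance $k$ from that in $Y_n$. By Eq.~(\ref{dav}), the mean of this entry differs from the entry of $H$ by at most $(CD)^D\alpha(k)^{1/2}$. The noise in $U_n$ is at distance at least $k$ from that in $U_{n'}$ whenever $|n-n'|\ge2k+2m-1$. Use Eq.~(\ref{dav}) for those pairs and the Cauchy--Schwarz inequality for the rest. The variance of the entry is then at most
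\[
(CD)^{2D}\Big(\frac{4k+4m}N+8\,\alpha(k)^{1/2}\Big).
\]
Summing over the entries and using $k\le D$ proves (iii).
\end{pf}

\begin{theorem}\label{main}
Under (H1)--(H3), for all $N,k\ge1$ and with $D=d^{k+m}$,
\begin{equation}\label{mainbound}
\Big(\E\min\{1,\|\hat f-f\|^2\}\Big)^{1/2}\le\kappa^{-d}\,(CD)^{2dD}\,\Big(N^{-1/2}+\alpha(k)^{1/4}\Big).
\end{equation}
In particular, for noise of memory $k$ the left side is $O(N^{-1/2})$ at every noise level.
\end{theorem}

\begin{pf}
Suppose first that $\Delta\le\kappa/(2\Gamma)$. By Lemma~\ref{bounds}, $\hat H_0$ has full column rank and $\|\hat H_0^+\|\le2\Gamma/\kappa$. So $\Lambda$ is the identity on $\V$, and $\|\Lambda\|\le4\Gamma^2/\kappa$. Equation~(\ref{rec}) now says that $\Lambda\hat w_a=0$, where $\hat w_a$ is formed from the $\hat Q_b$ as $w_a$ is from the $Q_b$. The errors $r_a=\hat Q_a-Q_a$ lie in $\V$, and therefore
\[
r_a=-\Lambda w_a-\Lambda\sum_{b\le a,\ b\ne a}\frac{\xi^{a-b}}{(a-b)!}\,r_b .
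\]
We have $\Lambda w_a=\hat H_0^+(\hat H-H)w_a$ and $\|w_a\|\le C$. Induction on $|a|$ gives $\|r_a\|\le C\Gamma^{2|a|+1}\kappa^{-|a|-1}\Delta$. Hence
\[
\|\hat Q-Q\|\le C\delta,\qquad\delta=\Gamma^{2d-1}\kappa^{-d}\Delta .
\]

We next check that $K_*$ lies in the box of Step 3. By the formula for cumulants in terms of moments, a joint cumulant of $S_n$ of order $j$ has modulus at most $j^j\E\|S_n\|^j$. Jensen's inequality gives $\|X_n\|^{2d}\le\E\|Y_n\|^{2d}$, so $\E\|S_n\|^{2d}\le2^{2d}\E\|Y_n\|^{2d}$. The coefficients of $K_*$ are thus bounded by $(4d)^{2d}(1+N^{-1}\sum_n\E\|Y_n\|^{2d})$. Since $\|\xi\|^{2d}\in\U$ and $\psi$ contains the constant, the average in $\hat R$ is within $C\Delta$ of its mean. For $C_0$ large, $C\Delta\le1$. So $K_*$ is in the box, and $\hat R\le C$.

By the minimality of $\hat L$ and Eq.~(\ref{lin}),
\[
\|\Res(\hat L;Q)\|\le\|\Res(\hat L;\hat Q)\|+C\delta\le\|\Res(K_*;\hat Q)\|+C\delta\le C\delta .
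\]
Lemma~\ref{rigid} and the bound on $r_0$ give $\|\hat f-f\|\le C\delta$.

If instead $\Delta>\kappa/(2\Gamma)$, then $1\le2\delta$. In both cases $\min\{1,\|\hat f-f\|\}\le C\delta$, and Lemma~\ref{bounds}(iii) completes the proof.
\end{pf}

From now on, \emph{error} means the left side of Eq.~(\ref{mainbound}). For noise of infinite memory we let the lag grow with $N$. Giving up $O(k)$ initial rows for this purpose changes $G$ by only $O(k/N)$.

\begin{corollary}\label{mix}
Assume (H1)--(H3) with fixed constants for all large $N$. Put $\rho_*=8d^{m+1}\log d$.
\begin{itemize}
\item[(a)] Suppose that $\alpha(k)\le\exp(-\rho kd^k)$ for large $k$, where $\rho>\rho_*$. Then the error tends to zero for any choice $k\to\infty$ with $kd^k=o(\log N)$.
\item[(b)] Suppose that $\alpha(k)\le\exp(-\beta^k)$ for large $k$, where $\beta>d$. Then the least $k$ with $\beta^k\ge2\log N$ gives error at most $N^{-1/2+o(1)}$.
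\end{itemize}
\end{corollary}

\begin{pf}
The logarithm of $(CD)^{2dD}$ is $(\rho_*/4+o(1))kd^k$, which gives (a). In (b), $\alpha(k)^{1/4}\le N^{-1/2}$ and $kd^k=O\big((\log N)^{\log d/\log\beta}\log\log N\big)=o(\log N)$.
\end{pf}

\section{Colored Gaussian Noise}

Linear stochastic signals with power law spectra are a classical source of false evidence for chaos~\cite{Osborne}. Even first order autoregressive noise mixes too slowly for Corollary~\ref{mix}. For one-dimensional maps, a Gaussian component with slowly decaying correlations can be removed by appending further columns. The device is a form of Gaussian integration by parts.

Let $m=1$, and now take $Z_n=(y_{n-k-1},y_{n-k})$. Let $\psi$ list the monomials of degree at most $d^{k+2}$ in two variables $\zeta=(\zeta_0,\zeta_1)$. Introduce symbols $u=(u_0,u_1)$. Enlarge $\U$ to the polynomials of total degree at most $2d$ in $(\xi,u)$, and $\V$ to those of total degree at most $d$ in $(\xi_0,u)$. The columns of $\hat H$ are
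\[
\hat H(\xi^au^b)=\frac1N\sum_{n=1}^NY_n^a\,(\partial_\zeta^b\psi)(Z_n).
\]
Carry out Steps 1 and 2 in these spaces, set $u=0$ in every $\hat Q_a$, and continue with Steps 3 and 4.

\begin{theorem}\label{gauss}
Let $m=1$ and $\deg f=d\ge2$. Let the orbit be bounded, with empirical distributions converging weakly to a measure $\mu$ of infinite support. Let the noise be the sum of two independent parts: a sequence of memory $k$ satisfying (H3), and a centered stationary Gaussian sequence with covariance $\gamma(j)$. Then, as $N\to\infty$, the error of the modified method is
\[
O\bigg(N^{-1/2}\Big(1+\sum_{j=1}^N|\gamma(j)|\Big)^{1/2}\bigg).
\]
It tends to zero if $\gamma(j)\to0$, and it is $O(N^{-1/2})$ if $\gamma$ is absolutely summable.
\end{theorem}

\begin{pf}
Take $H=\E\hat H$. We verify the properties of $H$ and $\Delta$ used in the proof of Theorem~\ref{main}.

\emph{Null vectors.} Only the Gaussian part links $S_n$ with $S'_n$. Their joint generating function is therefore $M(t)M'(u)e^{t\cdot\Sigma u}$, where $\Sigma$ is their cross-covariance matrix. For a polynomial $w(\xi,u)$ define $w^\sharp(\xi,u)=[M(\partial)w](\xi+\Sigma u,u)$. Differentiating the generating function of $(Y_n,Z_n)$ at $t=0$ gives
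\[
\E\big[w(Y_n,u)e^{u\cdot Z_n}\big]=w^\sharp(X_n,u)\,M'(u)\,e^{u\cdot z_n}.
\]
Comparing Taylor coefficients in $u$, we obtain
\begin{equation}\label{stein}
Hw=\frac1N\sum_{n=1}^N\big[w^\sharp(X_n,\partial_\zeta)\,M'(\partial_\zeta)\,\psi\big](z_n).
\end{equation}
Put $\tilde Q_t=Q_t(\xi-\Sigma u)$. Then $\tilde Q_0-\xi_1\in\V$ and $\tilde Q_a\in\V$ for $a\ne0$, and $\tilde Q_a$ reduces to $Q_a$ at $u=0$. As in Eq.~(\ref{shift}), $(e^{t\cdot\xi}\tilde Q_t)^\sharp=e^{t\cdot(\xi+\Sigma u)}M(t)P(\xi)$. So $H$ annihilates the polynomials $w_a$ formed from the $\tilde Q_b$.

\emph{Rank.} The entries of $H$ are averages of fixed polynomials along the orbit, so $H$ converges as $N\to\infty$. Suppose that the limit annihilates a nonzero $w\in\V$. The map $w\mapsto w^\sharp$ is invertible on $\V$, so $w^\sharp=\sum_bR_b(\xi_0)u^b$ is nonzero. The operator $M'(\partial_\zeta)$ is invertible on polynomials of degree at most $d^{k+2}$. For every such polynomial $p$, Eq.~(\ref{stein}) therefore gives
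\begin{equation}\label{test}
\int\sum_bR_b\big(f^{k+1}(z)\big)\,(\partial_\zeta^bp)\big(z,f(z)\big)\,d\mu(z)=0,
\end{equation}
where $f^{k+1}$ is the iterate. Let $\ell$ be the largest $|b|$ with $R_b\ne0$, and put
\[
V(z)=\sum_{j=0}^{\ell}R_{(j,\ell-j)}\big(f^{k+1}(z)\big)\,(-f'(z))^j .
\]
If the $j$th term is nonzero, its degree is congruent to $j(d-1)$ modulo $d^{k+1}$. These residues are distinct because $\ell(d-1)<d^2$. Hence $V\ne0$.

Choose $p=V(\zeta_0)(\zeta_1-f(\zeta_0))^\ell$. Its degree is at most $(d-\ell)d^{k+1}+\ell(2d-1)\le d^{k+2}$. On the graph of $f$, its derivatives of order less than $\ell$ vanish, and its derivative of order $(j,\ell-j)$ equals $\ell!\,V\,(-f')^j$. Equation~(\ref{test}) becomes $\ell!\int V^2d\mu=0$, which is impossible since $\mu$ has infinite support. So for large $N$ the matrix $H$ is bounded, and its restriction to $\V$ is bounded below.

\emph{Fluctuations.} Expand the $n$th summand of an entry of $\hat H$ in monomials of the two parts of the noise. The coefficients are bounded in $n$. For two summands at a distance $j\ge2k+2$, the factors of finite memory are independent. By Wick's formula, each term in the covariance of the Gaussian factors contains a pair linking the two summands. The covariance is thus $O(\max_{|i|\le k+2}|\gamma(j+i)|)$. It follows that $\E\Delta^2=O\big(N^{-1}(1+\sum_{j\le N}|\gamma(j)|)\big)$.

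The recursion in the proof of Theorem~\ref{main} now gives $\hat Q_a-\tilde Q_a=O(\Delta)$ when $\Delta$ is small. After setting $u=0$, the rest of that proof applies unchanged.
\end{pf}

\section{Generalization to Flows}

Let $x(\tau)$ solve $x^{(m)}=f(x,x',\ldots,x^{(m-1)})$, with a state that stays bounded in forward time. Let $y=x+s$, where $s$ is stationary and has $m$ continuous derivatives. As in Ref.~\cite{VAN}, we assume that the derivatives of the received signal are available, but we do not assume that $s$ is small. Fix a step $h>0$. Let $X_n$, $Y_n$ and $S_n$ be the vectors of derivatives of orders $0,\ldots,m$ at time $nh$, and let $Z_n$ consist of the first $m$ entries of $Y_{n-k}$.

\begin{theorem}
Suppose that the sequence $S_n$ has memory $k$, that each of its components satisfies (H3), and that (H2) holds with a fixed $\kappa$ for large $N$. For every sufficiently large fixed degree $D$ of the vector $\psi$, Steps 1--4 have error $O(N^{-1/2})$.
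\end{theorem}

\begin{pf}
Section III used only that $P(X_n)=0$ and that $S_n$ is centered, with a law independent of $n$. The proofs of Lemma~\ref{bounds}(i) and (iii) also carry over. For (ii), the closure of the forward trajectory is compact and forward invariant, and the time $kh$ map is continuous on it. So $\phi(X_n)$ is a fixed continuous function of $z_n$. By the Weierstrass theorem there is a polynomial vector $\chi$ with $\|\chi(z_n)-\phi(X_n)\|\,\|\phi(X_n)\|\le\kappa/2$ for all $n$. For $D\ge\deg\chi$, Eq.~(\ref{gram}) holds with $G$ replaced by $N^{-1}\sum_n\chi(z_n)\phi(X_n)^T$. The smallest singular value of this matrix is at least $\kappa/2$. The proof of Theorem~\ref{main} now applies.
\end{pf}

The limit cycle of the Van der Pol oscillator lies on no algebraic curve~\cite{Odani}. Hence (H2) holds on it, for every $d$, whenever $h$ is incommensurate with the period.

\section{Noise that Imitates Chaos}

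The factor $(CD)^{2dD}$ in Theorem~\ref{main} is of the form $\exp O(kd^k)$. We now show that this growth belongs to the problem. Let $m=1$, let $T_d$ be the Chebyshev polynomial, and put
\[
f_A(\xi)=A\,T_d(\xi/A),\qquad x_n=A\cos(d^n\theta),\qquad1\le A\le2 .
\]
In this section the record is indexed from $n=0$. The sequence $x_n$ is an orbit of $f_A$, and the leading coefficient of $f_A$ is $(2/A)^{d-1}$. For $d=2$ these maps are affine conjugates of the Logistic map with $\lambda=4$.

Condition (H1) holds with $B_0=2\|T_d\|_1$. Let $\theta$ be uniform on the circle. The map $\theta\mapsto d\theta$ is ergodic, so for $A=1$ the matrix $G$ tends almost surely to the moment matrix of the arcsine law. Let $\kappa_0>0$ be half the smallest eigenvalue of that matrix. The probability that (H2) holds with $\kappa_0$ tends to one as $N\to\infty$, and by stationarity it does not depend on $k$. Increasing $A$ multiplies the rows and columns of $G$ by factors at least one, which preserves (H2). From now on we fix $B\ge B_0$, $\kappa\le\kappa_0$ and $\sigma\ge3$.

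Take $\theta,\theta'$ independent and uniform, and let $g_n$ be independent standard normal variables. The series
\begin{equation}\label{both}
y_n=\cos(d^n\theta)+2\cos(d^n\theta')+g_n
\end{equation}
can be read as a noisy orbit of $f_1$ or as a noisy orbit of $f_2$. In either reading the noise has the form
\begin{equation}\label{decoy}
s_n=A\cos(d^n\theta)+g_n ,
\end{equation}
which satisfies (H3) with $\sigma=3$. We must show that this noise has very short memory. The argument combines a polynomial approximation of the Gaussian likelihood with the counting of frequencies familiar from Riesz products~\cite{Zygmund}.

\begin{lemma}\label{kernel}
Put $\eta_J=J^{-J/4}$. For every sufficiently large integer $J$ there are probability measures $\nu_J(x,\cdot)$ on the line, for $|x|\le2$, with the following properties.
\begin{itemize}
\item[(a)] $\nu_J(x,\cdot)$ is a polynomial in $x$ of degree at most $J$, whose coefficients are finite signed measures.
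\item[(b)] Its total variation distance from the normal law $\mathcal N(x,1)$ is at most $3\eta_J$.
\item[(c)] Away from the origin it is at most $\mathcal N(x,1)$, and $\nu_J(-x,-E)=\nu_J(x,E)$ for Borel sets $E$.
\end{itemize}
\end{lemma}

\begin{pf}
The density of $\mathcal N(x,1)$ relative to $\mathcal N(0,1)$ is $h(x,y)=e^{xy-x^2/2}$. Let $h_J$ be its Taylor polynomial in $x$ of degree $J$, and let $|y|\le J^{2/3}$. On the complex circle $|x|=J^{1/3}$ we have $|h|\le e^{2J}$. For real $|x|\le2$ and $J\ge64$, Cauchy's estimate gives $|h-h_J|\le e^{2J}(2J^{-1/3})^J$, while $h\ge e^{-J}$. So $|h-h_J|\le\eta_Jh$ for large $J$, and
\[
(1-2\eta_J)\,h\le(1-\eta_J)\,h_J\le h .
\]
Give $\nu_J(x,\cdot)$ the density $(1-\eta_J)h_J(x,y)$ relative to $\mathcal N(0,1)$ on $|y|\le J^{2/3}$, and place the remaining mass at the origin. This mass is a polynomial in $x$ of degree at most $J$, and it is nonnegative. It is at most $2\eta_J+\Prob(|g_0|>J^{2/3}-2)\le3\eta_J$ for large $J$. Together with $h_J(-x,-y)=h_J(x,y)$, this gives all three properties.
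\end{pf}

\begin{lemma}\label{riesz}
Let $\theta$ be uniform. Given $\theta$, let $s_0,s_1,\ldots$ be independent, with the law of $s_j$ depending only on $\cos(d^j\theta)$. Suppose that for $j\le n$ this law is $\nu_{J_j}(A\cos(d^j\theta),\cdot)$, and that $\sum_{j=0}^nJ_jd^j<d^{n+k}$. Then $(s_j)_{j\le n}$ and $(s_j)_{j\ge n+k}$ are independent.
\end{lemma}

\begin{pf}
Let $E$ and $E'$ be events determined by the first and second group. By Lemma~\ref{kernel}(a), $\Prob(E|\theta)$ is a trigonometric polynomial of degree less than $d^{n+k}$. The Fourier series of $\Prob(E'|\theta)$ contains only multiples of $d^{n+k}$. The only common frequency is zero, so
\[
\Prob(E\cap E')=\E\big[\Prob(E|\theta)\,\Prob(E'|\theta)\big]=\Prob(E)\,\Prob(E').
\]
\end{pf}

Let $N_*(k,\varepsilon)$ be the least integer with the following property. For every $N\ge N_*$, some estimator achieves $\Prob(\|\hat f-f\|\le\varepsilon)\ge2/3$ for all maps, orbits and noises of memory $k$ satisfying (H1)--(H3). We bound it from below by the standard comparison of two hypotheses~\cite{Tsybakov}.

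\begin{theorem}\label{length}
Let $m=1$ and $c=(\log d)/9$. There are $k_0=k_0(d)$ and $C=C(d,B,\sigma,\kappa)$ such that, for $k\ge k_0$ and $0<\varepsilon\le1/3$,
\[
\max\Big\{e^{ckd^k},\ \frac1{50\varepsilon^2}\Big\}\le N_*(k,\varepsilon)\le\frac{e^{Ckd^k}}{\varepsilon^2}.
\]
The upper bound is attained by lagged nonlinear SVD.
\end{theorem}

\begin{pf}
The upper bound follows from Theorem~\ref{main} and Markov's inequality.

Take $J=\lfloor d^k/2\rfloor$, and replace the conditional law of every $s_n$ in Eq.~(\ref{decoy}) by $\nu_J(A\cos(d^n\theta),\cdot)$. The new noise is stationary. By Lemma~\ref{kernel}(c) it is symmetric and its absolute moments have not increased, so it satisfies (H3). Since $\sum_{j\le n}Jd^j<2Jd^n\le d^{n+k}$, Lemma~\ref{riesz} shows that it has memory $k$.

Add an independent noise of this kind with $A=2$ to a random orbit of $f_1$, and one with $A=1$ to a random orbit of $f_2$. By Lemma~\ref{kernel}(b), each of the two records is within total variation distance $3(N+k+1)\eta_J$ of the record in Eq.~(\ref{both}). Now $\log(1/\eta_J)\sim\frac18kd^k\log d$. So for $N=N_1=\lfloor e^{ckd^k}\rfloor$ the distance between the two records tends to zero as $k\to\infty$. An estimator with the required property would succeed with probability at least $2/3-o(1)$ under each hypothesis. The two events of success are disjoint, because $\|f_1-f_2\|\ge1>2\varepsilon$. This is impossible for large $k$, and so $N_*>N_1$.

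Next let $N_2=\lfloor1/(50\varepsilon^2)\rfloor$. We may assume that $N_2\ge N_1\ge k+1$. Fix $\theta$ for which (H2) holds at $N=N_2$. Compare the amplitudes $A=1$ and $A=1+3\varepsilon$ in white standard Gaussian noise. The leading coefficients of the two maps differ by at least $3\varepsilon$. The Kullback--Leibler divergence of the records is at most $9\varepsilon^2(N_2+k+1)/2\le9/50$. By Pinsker's inequality their total variation distance is at most $3/10$, whereas success under both hypotheses requires at least $1/3$. Hence $N_*>N_2$.
\end{pf}

Call an estimator \emph{consistent} for a class of noises if it converges to $f$ in probability for every noise in the class and every orbit satisfying (H1) and (H2) for large $N$.

\begin{theorem}\label{threshold}
Let $m=1$. Consider the noises that satisfy (H3) and $\alpha(k)\le\exp(-\rho kd^k)$ for large $k$. A consistent estimator exists if $\rho>8d^2\log d$, and none exists if $\rho<(\log d)/16$. In particular, for the class defined by $\alpha(k)\le\exp(-\beta^k)$ for large $k$, a consistent estimator exists if and only if $\beta>d$.
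\end{theorem}

\begin{pf}
Existence is Corollary~\ref{mix}(a). For the converse we bound $\alpha(k)$ for the noise in Eq.~(\ref{decoy}). Fix $n$ and put $J=\lfloor d^k/4\rfloor$. For $0\le j\le n$, replace the conditional law of $s_{n-j}$ by the measure of Lemma~\ref{kernel} with degree $(j+1)J$. Since
\[
\sum_{j=0}^n(j+1)J\,d^{n-j}<4Jd^n\le d^{n+k},
\]
Lemma~\ref{riesz} makes the modified past independent of $(s_j)_{j\ge n+k}$. The modification changes the law of the whole sequence by at most
\[
3\sum_{j\ge0}\eta_{(j+1)J}\le3\sum_{j\ge0}\eta_J^{\,j+1}\le6\eta_J
\]
in total variation. This is uniform in $n$, so $\alpha(k)\le18\eta_J$ for the two-sided stationary extension of the noise. As $\log(1/\eta_J)\sim\frac1{16}kd^k\log d$, both readings of Eq.~(\ref{both}) have noise in the class when $\rho<(\log d)/16$. By conditioning on $\theta$, and then on $\theta'$, a consistent estimator applied to Eq.~(\ref{both}) would converge to both $f_1$ and $f_2$. This is a contradiction.

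The last assertion follows because $\beta^k/(kd^k)$ tends to infinity for $\beta>d$ and to zero for $\beta\le d$.
\end{pf}

Thus exponential mixing of an unknown noise, a common assumption in time series analysis, does not suffice to identify even a quadratic map. Theorem~\ref{gauss} escapes this obstruction because the persistent part of the noise there is Gaussian.

\section{Application to Cryptanalysis}

In additive chaotic masking, Alice sends $y_n=x_n+s_n$. The message is $s$, and the coefficients of the carrier map $f$ form the key. Suppose that the message is bounded, centered, stationary, independent of the carrier and of finite memory. An example is a stream of independent symbols passed through a fixed finite-window encoder, which may be nonlinear. Suppose also that the carrier satisfies (H1) and (H2).

By Theorem~\ref{main}, Eve can estimate the key to accuracy $O(N^{-1/2})$ from the ciphertext alone. She needs the order of the recurrence and upper bounds on its degree and on the memory of the message. She needs no knowledge of the alphabet, the encoder or the symbol frequencies. Raising the amplitude of the message changes only the constant in the bound. This conclusion concerns the key. Recovering each sample of the message is a separate denoising problem, which can be impossible for chaotic orbits~\cite{Lalley}.

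\section{Conclusion}

With delayed columns as instruments and one linear system for the cumulants, nonlinear SVD recovers polynomial recurrences at the rate $N^{-1/2}$ under unknown noise of any level and finite memory. For one-dimensional maps, both this rate and the record length $\exp\Theta(kd^k)$ are optimal, and the mixing rate at which recovery fails is doubly exponential with base $d$.

The lower bounds are worst case statements for $m=1$, and particular maps may be easier. The constants in the exponents of Theorems~\ref{length} and~\ref{threshold} are not matched. Non-Gaussian autoregressive noise, and colored Gaussian noise for $m>1$, are not covered. All results are analytical, and the behavior of the method on short records has not been tested.

\end{document}
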